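\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{notation}[definition]{Notation}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Var}{Var}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Cameron-Liebler line classes in $\PG(5,q)$\\ and sets of $k$-spaces in $\PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that, for every large prime power $q$, a non-trivial Cameron-Liebler line class in $\PG(5,q)$ contains a proportion $\frac12+O(q^{-1/4})$ of all lines. For more than $86\%$ of the primes $q$, and for all large prime powers $q$ for which the fractional part of $\sqrt q$ lies in $[\frac12,\frac9{10}]$, we show that there is no such class. For these $q$ this classifies the Cameron-Liebler sets of $k$-spaces in $\PG(n,q)$ for all $n\geq6$ and $1\leq k\leq n-2$.
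\end{abstract}

\textbf{Keywords}: Cameron-Liebler set, Grassmann graph, Boolean degree $1$ function.
\par
\textbf{MSC 2020 codes}: 05B25, 51E20, 05E30.

\section{Introduction}
Cameron and Liebler \cite{CL} studied the collineation groups of $\PG(n,q)$ with equally many orbits on points and on lines. The characteristic vector of a line orbit of such a group lies in the row space of the point-line incidence matrix. Line sets with this property are now named after them, and so are the analogous sets of $k$-spaces \cite{BDD,FI}.

The central problem is to decide which parameters $x$ occur, and for which sets. Non-trivial line classes exist in $\PG(3,q)$, see for instance \cite{BD}. Filmus and Ihringer \cite{FI} conjectured that there are none in $\PG(n,q)$ for $n\geq4$. This would imply that all Cameron-Liebler sets of $k$-spaces with $n\geq4$ and $1\leq k\leq n-2$ are trivial, which is known for $q\leq5$, see \cite{FI}.

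Blokhuis, De Boeck and D'haeseleer \cite{BDD} proved that for $n\geq3k+2$ and $q\geq3$ there are no Cameron-Liebler sets of $k$-spaces with $x$ between $2$ and a bound of order $q^{n/2-k}$. This was improved in \cite{DMS1,Ih,DMS2}, the last of which reaches order $q^{n-5k/2-1}$. Using Ramsey theory, Ihringer \cite{Ih} showed that all examples are trivial once $n$ exceeds a very large bound depending on $q$; see also \cite{Fil}, and \cite{FI2} for a recent overview. Xiang, Yan and Zou \cite{XYZ} recently proved that $x>0.19(q+1)^2$ for every non-trivial line class in $\PG(3,q)$. Their theorem is our starting point.

We investigate line classes in $\PG(5,q)$. This is the smallest case with $n\geq3k+2$, and triviality in this case implies triviality in all the others. In Section \ref{sec2} we describe line classes by point weights and derive a quadratic identity. In Section \ref{sec3} we show that a non-trivial class is distributed very evenly over the hyperplanes. It follows that the weights of the points, and those of the planes, are close to taking only two values.

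In the last section we combine this with integrality and obtain the following classification results. For every large $q$, a non-trivial Cameron-Liebler line class in $\PG(5,q)$ satisfies
\[
\left|\frac{x}{q^4+q^2+1}-\frac12\right|\leq0.27\,q^{-1/4}.
\]
No such class exists if $q$ is large and the fractional part of $\sqrt q$ lies in $[\frac12,\frac9{10}]$, and none exists for a set of primes $q$ of lower relative density at least $\sqrt3/2$. For all these $q$, every Cameron-Liebler set of $k$-spaces with $n\geq6$ and $1\leq k\leq n-2$ is trivial. So for them the bound of \cite{BDD} is replaced by a complete classification in its entire range. We do not prove the full conjecture; the cases that remain are listed in Remark \ref{open}.

\section{Weights and densities}\label{sec2}
All dimensions are projective. We write $[m]=\frac{q^m-1}{q-1}$ and $y_+=\max\{y,0\}$. The fractional part of $y$ is $\{y\}$, and $\|y\|$ is its distance to the nearest integer. Asymptotic notation refers to $q\to\infty$, and from Notation \ref{not} on $q$ is assumed to be large.

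\begin{definition}
A set $\cL$ of $k$-spaces in $\PG(n,q)$, with characteristic function $\chi$, is a \emph{Cameron-Liebler set} if the points have real \emph{weights} $w(P)$ such that $\chi(\pi)=\sum_{P\in\pi}w(P)$ for every $k$-space $\pi$. Its \emph{parameter} is $x=|\cL|/\qbin nk_q$. It is \emph{trivial} if it or its complement is the empty set, the set of $k$-spaces through a point $P$, the set of $k$-spaces in a hyperplane $H$, or the union of the last two with $P\notin H$.
\end{definition}

For $k=1$ we speak of a \emph{line class}. The lines of $\cL$ in a subspace $S$ form a line class of $S$ with the same weights, and we call $S$ \emph{trivial} if this class is trivial. We need four known results.

\begin{theorem}[{\cite{XYZ}}]\label{XYZ}
A non-trivial line class in $\PG(3,q)$ has parameter $x>0.19(q+1)^2$. In particular, it contains a proportion between $0.19$ and $0.81$ of all lines.
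\end{theorem}

\begin{lemma}[{\cite{GM}, see \cite[(2.2)]{XYZ}}]\label{pattern}
Let $\cL$ be a line class in $\PG(3,q)$ with parameter $x$, and let $m_\pi$ be the number of its lines in the plane $\pi$. Then $\sum_{\pi\supset\ell}(m_\pi-x)^2$ is at most $q(q+1)x$ for a line $\ell\notin\cL$, and at most $q(q+1)((q+1)^2-x)$ for $\ell\in\cL$.
\end{lemma}

\begin{lemma}[{\cite[Section 3]{Ih}, using \cite{Drudge}}]\label{weights}
If every weight of a line class in $\PG(n,q)$, $n\geq3$, occurs as a weight of a trivial line class in $\PG(3,q)$, then the class is trivial.
\end{lemma}

\begin{theorem}[{\cite{FI}, see \cite[Section 3]{Ih}}]\label{induction}
If all line classes in $\PG(5,q)$ are trivial, then so are all Cameron-Liebler sets of $k$-spaces in $\PG(n,q)$ with $k\geq1$ and $n-k\geq4$.
\end{theorem}

The following elementary facts will be used repeatedly.

\begin{lemma}\label{elem}
\begin{enumerate}
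\item Suppose that events $A_i$ all have probability $p_1$ and that their pairwise intersections all have probability $p_2\leq p_1^2$. Then
\[\Var\Big(\sum c_i1_{A_i}\Big)=(p_1-p_2)\sum c_i^2-(p_1^2-p_2)\Big(\sum c_i\Big)^2\leq p_1\sum c_i^2.\]
\item Let $F$ be a function with mean $0$ on the points of a $d$-space. Its sum over a random line has variance $(1-1/[d])(q+1)\Var F$. Its sum over a random line through $P$ has mean $(1-1/[d])F(P)$.
\item If $N$ is an integer-valued random variable and $n_0$ is an integer nearest to $\E N$, then $|\E N-n_0|\leq2\Var N$ and $\E(N-n_0)^2\leq2\Var N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two statements follow by expanding, since two points lie on one line. For the third, put $m=\lfloor\E N\rfloor$. Then $\E(N-m)(N-m-1)\geq0$ says that $\Var N\geq\{\E N\}(1-\{\E N\})$.
\end{proof}

\begin{notation}\label{not}
Let $\cL$ be a line class in $\PG(n,q)$, $n\geq3$. Its \emph{density} $\delta$ is the proportion of all lines that it contains. We put $v=\delta(1-\delta)$ and $\eps=1-2\delta$. For a subspace $S$ we let $\delta_S$ be the density of $\cL$ in $S$, and we put
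\[h(S)=\delta_S-\delta,\qquad v_S=\delta_S(1-\delta_S)=v+\eps h(S)-h(S)^2.\]
Without an argument, $h$ is regarded as a function on the hyperplanes. On the points we define
\[z=w-\frac{\delta}{q+1},\qquad R=\frac v{q+1}+\eps z-z^2.\]
For a function $F$ on the points, $F_S$ is $q+1$ times the average of $F$ over $S$. We write $\av F$ if $S$ is the whole space, and $F^*$ for the function $H\mapsto F_H$ on the hyperplanes. For a function $a$ on the hyperplanes we put
\[T(a)=\frac1{q^2}\sum_Ha(H),\qquad \hat a(P)=\frac1q\Big(\sum_{H\ni P}a(H)-\frac{[n]}{[n+1]}\sum_Ha(H)\Big).\]
\end{notation}

The sum of $z$ over a line $\ell$ is $\chi(\ell)-\delta$. Hence $z_S=h(S)$, and $|z|\leq2$ by Lemma \ref{elem}(2). In particular $R=O(1)$. Since the points and hyperplanes form a symmetric design of order $q^{n-1}$, we have
\begin{equation}\label{pars}
\av{\hat a^2}\leq T(a^2),\qquad \widehat{F^*}=\frac{1-q^{-2}}{1-q^{-n}}\Big(F-\frac{\av F}{q+1}\Big).
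\end{equation}
If $T(a)=0$, then moreover $\av{\hat a^2}=(1+o(1))T(a^2)$.

The next lemma expresses that $\chi^2=\chi$. Quadratic identities of this kind were used in $\PG(3,q)$ in \cite{GMe,GM}.

\begin{lemma}\label{quad}
Put $\rho_d=1/(q[d-1])$. For every $d$-space $S$ with $d\geq2$ we have
\[(z^2)_S=\frac{h(S)^2}{q+1}+(1+\rho_d)v_S\qquad\text{and}\qquad R_S=\frac q{q+1}h(S)^2-\rho_dv_S.\]
\end{lemma}
\begin{proof}
The sum of $z$ over a random line of $S$ has variance $v_S$. As $(1+\rho_d)(1-1/[d])=1$, the first equality is Lemma \ref{elem}(2) for $z-h(S)/(q+1)$. The second follows from $R_S=v+\eps h(S)-(z^2)_S$.
\end{proof}

We end this section by counting pairs and triples of hyperplanes.

\begin{lemma}\label{pairs}
There are $\mu,\mu_1=1+O(q^{-2})$ and $\mu_2=O(1/q)$, with $\mu\geq1$, such that for all functions $a,b$ on the hyperplanes and $F$ on the points
\begin{multline*}
q^{-4}\sum_{H\neq H'}a(H)b(H')F_{H\cap H'}=\mu\big(T(aF^*)T(b)+T(a)T(bF^*)-\av FT(a)T(b)\big)\\+\mu_1\av{\hat a\hat bF}-\mu_2T(abF^*).
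\end{multline*}
\end{lemma}
\begin{proof}
Write $a(P)=\sum_{H\ni P}a(H)=\bar a+q\hat a(P)$, and likewise for $b$. With the terms $H=H'$ included, the left hand side is $\frac{q+1}{q^4[n-1]}\sum_Pa(P)b(P)F(P)$. Substituting
\[a(P)b(P)=\bar b\,a(P)+\bar a\,b(P)-\bar a\bar b+q^2\hat a(P)\hat b(P)\]
gives the formula, with $\mu=\frac{[n]^2}{[n+1][n-1]}$, $\mu_1=\frac{[n+1]}{q^2[n-1]}$ and $\mu_2=\frac{[n]}{q^2[n-1]}$.
\end{proof}

\begin{lemma}\label{triples}
If $n=5$ and $a,b,c\geq0$, then $\av{\hat a\hat b\hat c}\geq-O(q^{-2})\,T(a)T(b)T(c)$.
\end{lemma}
\begin{proof}
By linearity we may assume that $a,b,c$ are the indicators of hyperplanes $H_1,H_2,H_3$. We then have to show that the average of $\prod_i(1_{H_i}-[5]/[6])$ over the points is at least $-O(q^{-6})$. A subspace of codimension $i$ contains a proportion $q^{-i}+O(q^{-6})$ of the points. So the average is $O(q^{-6})$ if the hyperplanes are independent, or if exactly two of them coincide. Up to $O(q^{-6})$, it is $q^{-2}-q^{-3}$ for three distinct hyperplanes of a pencil, and $q^{-1}-3q^{-2}+2q^{-3}$ for three equal ones.
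\end{proof}

\section{Properties of line classes in $\PG(4,q)$ and $\PG(5,q)$}\label{sec3}
In this section $\cL$ is a non-trivial line class in $\PG(n,q)$ with $n\in\{4,5\}$. Our aim is Lemma \ref{sup}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $T(h^2)=v+O(1/q)$. This also holds for $n=3$.
\item $R=c\,\widehat{h^2}+O(q^{2-n})$ for a constant $c=1+O(1/q)$.
\item For every $(n-2)$-space $S$ we have $\sum_{H\supset S}h(H)^2=h(S)^2+q^{3-n}(v-v_S)+O(q^{2-n})$.
\item $0.19-o(1)\leq\delta\leq0.81+o(1)$.
\item There are only $O(1)$ trivial hyperplanes.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\rho_d=q^{1-d}(1+O(1/q))$. By Lemma \ref{quad},
\[R^*=\frac q{q+1}h^2-\rho_{n-1}(v+\eps h-h^2),\qquad\av R=-\rho_nv.\]
Averaging the first equality over all hyperplanes gives (1). Applying the second formula of \eqref{pars} to $R$ and to $z$ gives (2). The hyperplanes through $S$ partition the points outside $S$, so
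\[[n]\sum_{H\supset S}R_H=[n+1]\av R+q[n-1]R_S.\]
Together with Lemma \ref{quad} this gives (3).

The average of $h(S)$ over the solids $S$ through a point $P$ is $O(q^{-2})z(P)=O(q^{-2})$. If $\delta$ were at distance more than $1/q$ from $[0.19,0.81]$, then by Theorem \ref{XYZ} every point would lie in a trivial solid. This contradicts Lemma \ref{weights}, so (4) holds.

Let $H$ be a trivial hyperplane. Then $\delta_H$ is $o(1)$ or $1-o(1)$, so $|h(H)|\geq0.18$. From the list of trivial classes we see that $\delta_S=\delta_H+o(1)$ for all hyperplanes $S$ of $H$, with at most one exception $S_0$. By (3), every other trivial hyperplane meets $H$ in $S_0$. Applying (3) to $S_0$ gives (5).
\end{proof}

The following inequality is our main tool.

\begin{lemma}\label{main}
There is a number $\kappa=(1+o(1))q^{3-n}$ with the following property. Let $a\geq0$ and $\frac12\leq\theta\leq1$, and put $A=T(a)$, $B=T(ah)$ and $C=T(ah^2)$. Then
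\[(4\theta-2\theta^2)B^2-2(1-\theta)^2AC\leq\kappa A(vA+2|B|)+I+O(1/q)\,T(a^2),\]
where
\[I=\av{\hat a^2R}-4\theta\av{\hat a\,\widehat{ah}\,z}\leq\tfrac14T\big(a^2(\eps-4\theta h)^2\big)+T(a^2)/q.\]
\end{lemma}
\begin{proof}
Put
\[F=\frac{R+\rho_{n-2}\big(\frac v{q+1}+\eps z\big)}{\frac q{q+1}+\rho_{n-2}}=R+O(1/q),\qquad\kappa_0=\frac{\rho_{n-2}-\rho_{n-1}}{\frac q{q+1}+\rho_{n-2}}.\]
By Lemma \ref{quad} we have $F_S=h(S)^2$ for every $(n-2)$-space $S$. We also have $F_H=h(H)^2+\kappa_0v_H$ for every hyperplane $H$, and $\av F\geq\kappa_0v$. We expand
\[0\leq q^{-4}\sum_{H\neq H'}a(H)a(H')\big(h(H\cap H')-\theta h(H)-\theta h(H')\big)^2\]
and apply Lemma \ref{pairs} to $(a,a,F)$ and to $(a,ah,z)$. Using $v_H\leq v+\eps h(H)$, we find
\[0\leq\mu\big(2AC+\kappa_0A(vA+2\eps B)\big)+(2\theta^2-4\theta\mu)(AC+B^2)+I+O(1/q)\,T(a^2).\]
Since $\mu\geq1$ and $\theta\geq\frac12$, this is the first inequality with $\kappa=\mu\kappa_0$. The bound on $I$ follows from \eqref{pars} and the pointwise inequality
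\[\hat a^2R-4\theta\hat a\,\widehat{ah}\,z=\frac{v\hat a^2}{q+1}+\hat az\big(\eps\hat a-4\theta\,\widehat{ah}\big)-(\hat az)^2\leq\frac{\hat a^2}q+\frac14\big(\eps\hat a-4\theta\,\widehat{ah}\big)^2.\qedhere\]
\end{proof}

Let $\tau$ be the positive solution of $2\tau^2=\kappa(v+2\tau)$, so that $\tau^2=(\frac v2+o(1))q^{3-n}$.

\begin{lemma}\label{tail}
If $h$ has constant sign on a set $\cA$ of hyperplanes, then
\[T\big(1_\cA|h|(|h|-\tau)_+\big)\leq\tfrac18\max_{\cA}(\eps-4h)^2+O(1/q).\]
\end{lemma}
\begin{proof}
We use Lemma \ref{main} with $\theta=1$ and $a=1_\cA(|h|-\tau)_+$. Then $|B|=T(a^2)+\tau A$. So $A\leq|B|/\tau$, and hence $\kappa A(vA+2|B|)\leq2\tau A|B|$. We obtain
\[2|B|\,T(a^2)\leq\Big(\tfrac14\max_\cA(\eps-4h)^2+O(1/q)\Big)T(a^2).\qedhere\]
\end{proof}

To make use of this in $\PG(4,q)$, we need a first bound on $h$.

\begin{lemma}\label{first}
If $n=4$ and $S$ is a non-trivial solid, then $-\frac14+\frac\eps6-o(1)\leq h(S)\leq\frac14+\frac\eps6+o(1)$.
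\end{lemma}
\begin{proof}
By passing to the complement, it suffices to prove the upper bound. Let $y=h(S)>0$. As $4y^2+y\geq3y-\frac14$ and $1-\delta_S=\frac{1+\eps}2-y$, it is enough to show that $4y^2\leq1-\delta_S+o(1)$. So suppose that $4y^2\geq1-\delta_S+\eta$ for a fixed $\eta>0$.

For a plane $\pi\subset S$ put $p(\pi)=\delta_\pi-\delta_S$. Lemma \ref{basic}(3) gives
\begin{equation}\label{gap}
y^2\leq(y+p(\pi))^2+(v-v_\pi)/q+O(q^{-2}).
\end{equation}
Hence $p(\pi)\geq-O(1/q)$ or $p(\pi)\leq-2y+O(1/q)$. In the second case we call $\pi$ \emph{far}.

In the notation of Lemma \ref{pattern}, applied to $S$, we have $m_\pi-x=q^2(p(\pi)+o(1))$. By that lemma, a far plane contains no line of $\cL$. So it has $p(\pi)=-\delta_S$, which forces $\delta_S^2>1-\delta_S$ and $\delta_S>0.6$. The common line of two far planes would give $2\delta_S^2\leq\delta_S+o(1)$. Thus at most one plane is far.

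If $\pi$ is not far and $p(\pi)<0$, then $v-v_\pi=y^2-\eps y+O(1/q)$. Since $y-\eps=\delta_S-(1-\delta)$, inequality \eqref{gap} yields $p(\pi)\geq-\delta_S/(2q)$. It follows that
\[\sum_{\pi\subset S}\Big(p(\pi)+\frac{\delta_S}{2q}\Big)\big(1-\delta_S-p(\pi)\big)\geq-1.\]
However, $\sum p(\pi)=0$, and $\sum p(\pi)^2=(v_S+o(1))q^2$ by Lemma \ref{basic}(1). So the left hand side equals $(-\frac12v_S+o(1))q^2$. This is a contradiction, as $v_S>0.15$.
\end{proof}

\begin{lemma}\label{L1}
If $n=4$, then $\sum_H|h(H)|\geq q^{5/2}/100$.
\end{lemma}
\begin{proof}
We may assume that $0\leq\eps\leq0.62+o(1)$. We claim that $M=T(|h|(|h|-\tau)_+)$ satisfies
\begin{equation}\label{claim}
M+\eps^2/4\leq0.238+o(1).
\end{equation}
In the proof of the claim we omit terms $o(1)$. These include the contribution of the trivial solids.

If $h(S)<0$, then $\eps-4h(S)\leq\min\{1+\eps/3,\ 1.24-\eps\}$, by Lemma \ref{first} and by $\delta_S\geq0.19$. If $h(S)>0$, then $h(S)\leq X=\frac14+\frac\eps6$. For $\eps\geq0.3$, Lemma \ref{tail} therefore gives
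\[M+\frac{\eps^2}4\leq\frac{(1.24-\eps)^2+(1-\eps/3)^2}8+\frac{\eps^2}4.\]
The right hand side is convex in $\eps$, and less than $0.235$ at $\eps=0.3$ and at $\eps=0.62$.

Now let $\eps\leq0.3$. Let $\cA$ be the set of solids with $X/2\leq h\leq X$, and apply Lemma \ref{main} with $a=h1_\cA$ and $\theta=\frac34$. Here $T(a^2)=B$ and $A=O(1)$, and $AC\leq\frac98B^2$ by Kantorovich's inequality. Hence $\frac{111}{64}B\leq\frac14(\frac34-\frac\eps2)^2$. We apply Lemma \ref{tail} to the solids with $h<0$ and to those with $0<h<X/2$, and find
\[M+\frac{\eps^2}4\leq\frac{(1+\eps/3)^2+(1/2-2\eps/3)^2}8+\frac{16}{111}\Big(\frac34-\frac\eps2\Big)^2+\frac{\eps^2}4.\]
This is again convex, and less than $0.238$ at $\eps=0$ and at $\eps=0.3$. This proves \eqref{claim}.

As $v=(1-\eps^2)/4$, we conclude that $\tau\,T(|h|)\geq T(h^2)-M\geq0.01$. The lemma follows since $\tau\leq q^{-1/2}$.
\end{proof}

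\begin{lemma}\label{sup}
If $n=5$, then $h(H)=O(q^{-1/2})$ for every non-trivial hyperplane $H$. Moreover,
\begin{equation}\label{mass}
T\big(|h|(|h|-\tau)_+\big)\leq\eps^2/4+O\big(|\eps|q^{-1/2}+q^{-1}\big).
\end{equation}
\end{lemma}
\begin{proof}
Put $y=h(H)$, and $p(S)=\delta_S-\delta_H$ for the solids $S\subset H$. By Lemma \ref{basic}(3) we have $y^2\leq(y+p(S))^2+O(q^{-2})$. So $2|y\,p(S)|\leq p(S)^2+O(q^{-2})$ whenever $y\,p(S)<0$. We sum over these $S$. As $\sum_Sp(S)=0$, we get
\[|y|\sum_S|p(S)|\leq\sum_Sp(S)^2+O(q^2)=O(q^2).\]
Lemma \ref{L1}, applied to $H$, gives $y=O(q^{-1/2})$. Now \eqref{mass} follows from Lemma \ref{tail}, used once for each sign, and Lemma \ref{basic}(5).
\end{proof}

\section{Classification results}\label{sec4}
In the lemmas of this section we consider a sequence of non-trivial line classes $\cL$ in $\PG(5,q)$ with $q\to\infty$. Taking complements if necessary, we assume that $\eps\geq0$.

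\begin{notation}
We put $\gamma=\sqrt{\eps^2+4v/(q+1)}$, $\beta=q\gamma^2$ and $D=\gamma^{-4}\av{R^2}$. We define the function $u$ on the points by $z=\frac{\eps-\gamma}2+\gamma u$, so that $R=\gamma^2u(1-u)$. Let $\cB$ be the set of points with $u\geq\frac12$, let $j(\ell)=|\ell\cap\cB|$, and let $J$ be the mean of $j$ over all lines.
\end{notation}

The number $D$ measures how far $u$ is from taking only the values $0$ and $1$. Note that $1/q=O(\gamma^2)$. By Lemma \ref{basic}(2) and \eqref{pars}, and by \eqref{mass}, we have
\begin{equation}\label{D}
D=O\big(\gamma^{-4}(T(h^4)+q^{-5})\big),\qquad T\big(h^21_{|h|>2\tau}\big)=O(\gamma^2).
\end{equation}
The trivial hyperplanes, and those with $|h|\leq2\tau$, contribute $O(q^{-2})$ to $T(h^4)$. By Lemma \ref{sup} the others contribute $O(\gamma^2/q)$. Hence $D=O(1/\beta)$.

In the next three lemmas we assume that $\beta\to\infty$. Then $\eps=\gamma(1-O(1/\beta))$.

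\begin{lemma}\label{round}
If $\beta\to\infty$, then $J=O(\gamma^{-2})$, and there are integers $j_0$ and $t=1/\gamma+O(\sqrt D)$ such that $g=j-j_0-t\chi$ satisfies $\E|g|\leq\E g^2=O(D)$ for a random line.
\end{lemma}
\begin{proof}
On $\cB$ we have $z\geq\eps/2$, so $J=\av{1_\cB}\leq4\av{z^2}/\eps^2=O(\gamma^{-2})$. The function $e=u-1_\cB$ satisfies $|e|\leq2|u(1-u)|$, so $\av{e^2}\leq4D$. Summing $z$ over a line shows that $j-\chi/\gamma$ is a constant minus the sum of $e$ over that line. So it has variance at most $4D$.

Hence $j$ has variance $O(D)$ both outside $\cL$ and on $\cL$. Let $j_0$ and $j_0+t$ be integers nearest to the two corresponding means. Lemma \ref{elem}(3) gives the bound on $g$. Then $(t-1/\gamma)\chi=(j-\chi/\gamma)-g$ has variance $O(D)$, which gives the bound on $t$.
\end{proof}

\begin{lemma}\label{psi}
If $\beta\to\infty$, then there is a function $\psi\geq0$ on the hyperplanes with
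\[R_+\leq\gamma^2(\hat\psi+o(1)),\qquad T(\psi)+T(\psi^2)=O(1/\beta),\qquad\av{\hat\psi^2R_+}=O(\gamma^2\beta^{-3/2}).\]
\end{lemma}
\begin{proof}
The function $g-\E g$ is the sum over lines of $G=1_\cB-\frac J{q+1}-tz$. By \eqref{pars} we can write $G=\hat\omega$ with $T(\omega)=0$. Then
\[g(\ell)=\E g+\sum_{H\supset\ell}\omega(H),\qquad T(\omega^2)=(1+o(1))\Var g=O(1/\beta).\]
Let $\nu(H)$ be an integer nearest to $\omega(H)$, and put $\psi=|\nu|+2(\omega-\nu)^2$. Then $\psi=O(\min\{|\omega|,\omega^2\})$, which gives the second statement.

Let $m(P)$ be the mean of $g$ over the lines through $P$. On these lines, the integer-valued function $g(\ell)-\sum_{H\supset\ell}\nu(H)$ has variance at most $\frac1q\sum_{H\ni P}(\omega(H)-\nu(H))^2$, by Lemma \ref{elem}(1). Its mean differs from $m(P)$ by at most $\frac1q\sum_{H\ni P}|\nu(H)|$. So Lemma \ref{elem}(3) yields
\[\|m(P)\|\leq\frac1q\sum_{H\ni P}\psi(H).\]
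As $\max|\omega|=o(q)$, the trivial hyperplanes contribute $o(1)$ to the right hand side. We redefine $\psi$ to be $0$ on them, and obtain $\|m(P)\|\leq\hat\psi(P)+o(1)$ for all $P$. If $R(P)>0$, then $0<u(P)<1$, and Lemma \ref{elem}(2) gives $m(P)=1_\cB(P)-u(P)+o(1)$. Hence $\|m(P)\|\geq R(P)/\gamma^2-o(1)$. This proves the first statement.

For the last statement we apply Lemma \ref{pairs} to $(\psi,\psi,z^2)$. By Lemma \ref{quad} we have $(z^2)_S\leq\frac14+O(1/q)$ for all solids $S$ and for the whole space. By Lemmas \ref{quad} and \ref{sup} we have $(z^2)_H\geq\frac14-O(\gamma^2)$ for all non-trivial hyperplanes $H$. Therefore
\[\av{\hat\psi^2z^2}=O\big(\gamma^2T(\psi)^2+T(\psi^2)/q\big)=O(\gamma^2\beta^{-2}).\]
Now use $R_+\leq1/q+\gamma|z|$ and the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}\label{small}
If $\beta\to\infty$, then $D=o(1/\beta)$.
\end{lemma}
\begin{proof}
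Fix $\eta>0$ and a sign. Let $a$ be the indicator of the set of non-trivial hyperplanes with $\pm h\geq\eta q^{-1/2}$, and put $A=T(a)$. We will show that $A=o(\beta)$. In doing so, we allow implied constants to depend on $\eta$. By \eqref{D} we already have $A=O(\beta)$.

Since $\widehat{h^2}=R+O(1/q)$, Lemma \ref{triples} applied to $(b,b,h^2)$ shows that every $b\geq0$ satisfies
\[\av{\hat b^2|R|}\leq2\av{\hat b^2R_+}+O\big(q^{-1}T(b^2)+q^{-2}T(b)^2\big).\]
Using $R\leq\gamma^2/4$ and Lemma \ref{psi}, we obtain
\[\av{\hat a^2|R|}=O(\gamma^2\beta),\qquad\av{\hat\psi^2|R|}=O(\gamma^2\beta^{-3/2}).\]
Next we apply Lemma \ref{triples} to $(a,\psi,h^2-\eta^2a/q)$. By the Cauchy-Schwarz inequality,
\[\frac{\eta^2}q\av{\hat a^2\hat\psi}\leq\av{\hat a\hat\psi R}+O(1/q)=O(\gamma^2\beta^{-1/4}).\]
So $\av{\hat a^2\hat\psi}\leq O(\beta^{3/4})$, and the first statement of Lemma \ref{psi} gives $\av{\hat a^2R_+}=o(\gamma^2\beta)$.

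The definition of $R$ implies $z^2\leq2|R|+O(\gamma^2)$, so $\av{\hat a^2z^2}=O(\gamma^2\beta)$. Also $T(a^2h^2)=O(\gamma^2)$. Hence $\av{\hat a\,\widehat{ah}\,z}=O(\gamma^2\beta^{1/2})$. Lemma \ref{main} with $\theta=1$ now gives
\[2\eta^2A^2/q\leq2B^2\leq O(\beta^2/q^2)+o(\gamma^2\beta)=o(\beta^2/q).\]
So indeed $A=o(\beta)$.

By Lemma \ref{sup}, the hyperplanes with $|h|\geq\eta q^{-1/2}$ thus contribute $o(\beta/q^2)=o(\gamma^2/q)$ to $T(h^4)$. By \eqref{D} the others contribute $O(\eta^2\gamma^2/q+q^{-2})$, with an absolute implied constant. As $\eta$ is arbitrary, $T(h^4)=o(\gamma^2/q)$, and the lemma follows from \eqref{D}.
\end{proof}

So almost every line meets $\cB$ in $j_0$ or $j_0+t$ points. The error is small enough to use the standard equations for sets with two intersection numbers, which were studied by Tallini Scafati \cite{TS}.

\begin{lemma}\label{points}
If $\gamma q^{1/4}$ is bounded away from $0$, then $t=(4rq)^{1/4}+o(1)$ for an integer $r$ with $3\leq r=O(1)$.
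\end{lemma}
\begin{proof}
Here $\beta\to\infty$. Since $\gamma\leq0.62+o(1)$, we have $2\leq t=O(q^{1/4})$. By Lemma \ref{small}, $D=o(t^2/q)$. As $(j-j_0)(j-j_0-t)=g^2\pm tg$, we find
\[\Var j+(J-j_0)(J-j_0-t)=o(t^3/q).\]
By Lemma \ref{elem}(2), $\Var j=(1-1/[5])\big(J-\frac{J^2}{q+1}\big)$, where $J=O(t^2)$. Put $s=J-j_0-\frac{t-1}2$ and $r=4j_0-(t-1)^2$. The previous equation becomes
\[r=\frac{4J^2}{q+1}-4s^2+o(t^3/q).\]
From $J=j_0+t\delta+O(D)$ we get $s=\frac12(1-t\eps)+O(D)=O(\sqrt D+1/\beta)$. So $s^2=o(t^2/q)$, and
\[r=\frac{4J^2}{q+1}+o(t^3/q),\qquad4J=t^2-1+r+o(1).\]
The first equation shows that the integer $r$ is bounded and non-negative. The second then gives $4J\geq t^2/2$, and now the first shows that $r>0$. Since $r\equiv0$ or $3\pmod4$, we have $r\geq3$. Substituting the second equation in the first gives $t^4=4rq+o(t^3)$.
\end{proof}

\begin{theorem}\label{parameter}
For every sufficiently large prime power $q$, there are no non-trivial Cameron-Liebler line classes in $\PG(5,q)$ with parameter $x$ such that
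\[\left|\frac x{q^4+q^2+1}-\frac12\right|>0.27\,q^{-1/4}.\]
\end{theorem}
\begin{proof}
We have $x=\delta(q^4+q^2+1)$. If the statement fails, there is a sequence of non-trivial classes with $\gamma\geq\eps>0.54\,q^{-1/4}$. By Lemmas \ref{round} and \ref{points}, $\gamma=(1+o(1))/t\leq(1+o(1))(12q)^{-1/4}$. But $12^{-1/4}<0.54$.
\end{proof}

For the remaining parameters we use the integrality of the weights of the planes. By Theorem \ref{parameter} we have $\sqrt q\,\eps^2/2\leq0.146$.

\begin{lemma}\label{planes}
Suppose that $\{\sqrt q\}\to\vartheta$ and $\sqrt q\,\eps^2/2\to\lambda$. Then there are $m\in[0,\lambda]$ and $\phi\in[0,1)$ with
\[\vartheta\equiv\phi+m+\lambda\pmod1\qquad\text{and}\qquad\phi+m\geq\frac{\phi^2}{\phi^2+1/16}.\]
\end{lemma}
\begin{proof}
For a plane $\pi$ put $Z(\pi)=\sum_{P\in\pi}z(P)=\frac{[3]}{q+1}h(\pi)$. The number of lines of $\cL$ in $\pi$ through a point $P\in\pi$ is $(q+1)\delta+qz(P)+Z(\pi)$. So two planes with a common point have the same value of $Z$ modulo $1$. Hence all planes do.

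For $S=\pi$, Lemma \ref{quad} reads
\[Z^2-\eps Z=\frac{[3]v}{q+1}+q\sum_{P\in\pi}R(P).\]
Let $\pi$ be a random plane, and write $a(\pi)=\sum_{H\supset\pi}a(H)$. Then $\sum_{P\in\pi}\hat a(P)=q(a(\pi)-\E a(\pi))$. For $a\geq0$ we have $\E a(\pi)\leq T(a)/q$, and $\Var a(\pi)\leq T(a^2)/q$ by Lemma \ref{elem}(1).

We split $h^2=a+b$, where $a=h^21_{|h|\leq q^{-0.9}}$. By \eqref{mass}, and since $v\to\frac14$,
\[T(a^2)\leq\tau^2T(h^2)+O(q^{-2.3})=\Big(\frac1{32}+o(1)\Big)q^{-2},\qquad T(b)\leq\Big(\frac\lambda2+o(1)\Big)q^{-1/2}.\]
With $c$ as in Lemma \ref{basic}(2), put $\xi=cq^{3/2}(a(\pi)-\E a(\pi))$ and $\sigma=cq^{3/2}b(\pi)\geq0$. Then $\E\xi=0$ and $\E\xi^2\leq\frac1{32}+o(1)$. Along a subsequence, $2\E\sigma\to m$ for some $m\in[0,\lambda]$. Lemma \ref{basic}(2) gives
\[(Z-\eps/2)^2=qv+\sqrt q\,(\xi+\sigma-\E\sigma)+O(1).\]
Since $qv=q/4-(\lambda/2+o(1))\sqrt q$, it follows that
\begin{equation}\label{root}
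|Z-\eps/2|-\Big(\frac{\sqrt q-m-\lambda}2+\xi+\sigma\Big)\longrightarrow0\quad\text{in probability}.
\end{equation}
The variable $Z/\sqrt q$ has mean $0$ and bounded variance, and its absolute value tends to $\frac12$ in probability. So both signs of $Z-\eps/2$ have probability $\frac12+o(1)$.

Choose independent random planes $\pi_+$ and $\pi_-$, conditioned on the positive and the negative sign. Put $\Xi=\xi(\pi_+)+\xi(\pi_-)$ and $\Sigma=\sigma(\pi_+)+\sigma(\pi_-)$. Along a further subsequence $(\Xi,\Sigma)$ converges in distribution, and we use the same letters for the limit. The limit satisfies
\[\E\Xi=0,\qquad\Var\Xi\leq\tfrac1{16},\qquad\Sigma\geq0,\qquad\E\Sigma\leq m.\]
Let $\phi=\{\vartheta-m-\lambda\}$. As $Z(\pi_+)-Z(\pi_-)$ is an integer, \eqref{root} shows that $N=\phi+\Xi+\Sigma$ is almost surely an integer.

We may assume that $\phi>0$. Put $U=\phi+\Xi\leq N$ and $y=\phi/(\phi+m)\leq1$. Then $2yU-U^2\leq y^2N$. Indeed, for $N\geq1$ the left hand side is at most $y^2$, and for $N\leq0$ it is at most $2yN$. Taking expectations gives $2y\phi-\phi^2-\frac1{16}\leq y^2(\phi+m)$, which is the stated inequality.
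\end{proof}

We can now prove the main result.

\begin{theorem}
Let $\mathcal Q$ be the set of prime powers $q$ for which all Cameron-Liebler line classes in $\PG(5,q)$ are trivial.
\begin{enumerate}
\item Every sufficiently large prime power $q$ with $\frac12\leq\{\sqrt q\}\leq\frac9{10}$ lies in $\mathcal Q$.
\item The primes in $\mathcal Q$ have lower density at least $\sqrt3/2>0.866$ in the set of all primes.
\item If $q\in\mathcal Q$, then there are no non-trivial Cameron-Liebler sets of $k$-spaces in $\PG(n,q)$ with $1\leq k\leq n-2$ and $(n,k)\notin\{(3,1),(4,1),(4,2),(5,2)\}$. In particular, for $k\geq1$ and $n\geq3k+2$ there are no Cameron-Liebler sets of $k$-spaces with parameter $1<x<\frac{q^{n-k}-1}{q^{k+1}-1}$, and this range is optimal.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item Otherwise Lemma \ref{planes} applies with $\vartheta\in[\frac12,\frac9{10}]$ and $m\leq\lambda\leq0.146$. The function $\frac{\phi^2}{\phi^2+1/16}-\phi$ is concave on $[0.2,0.75]$, and at least $0.15$ at both end points. So $\phi$ lies outside this interval. If $\phi<0.2$, then $0\leq\phi+m+\lambda<0.5$. If $\phi>0.75$, then $\phi+m>0.9$, and so $0.9<\phi+m+\lambda<1.3$. Both cases contradict the value of $\vartheta$.

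\item Let $\phi_0=\frac12-\frac{\sqrt3}4$, so that $\phi_0(1-\phi_0)=\frac1{16}$. For $m=0$ the inequality of Lemma \ref{planes} says that $\|\phi\|\leq\phi_0$. Fix $\eta>0$. By compactness there is a $\lambda_0>0$ such that the conclusion of that lemma implies $\|\vartheta\|<\phi_0+\eta$ whenever $\lambda\leq\lambda_0$.

Hence, if $q$ is large and $\|\sqrt q\|\geq\phi_0+\eta$, then every non-trivial line class in $\PG(5,q)$ has $\sqrt q\,\eps^2/2>\lambda_0$. By Lemma \ref{points} there is an $r_0$, depending only on $\eta$, such that
\[\min_{3\leq r\leq r_0}\|(4rq)^{1/4}\|\longrightarrow0\]
as $q\to\infty$ through the prime powers $q\notin\mathcal Q$ with $\|\sqrt q\|\geq\phi_0+\eta$.

By a theorem of Vinogradov \cite{Vin}, for fixed $\alpha>0$ and $0<\theta<1$ the numbers $\alpha q^\theta$, with $q$ prime, are uniformly distributed modulo $1$. So the primes just described have density $0$, and the primes with $\|\sqrt q\|<\phi_0+\eta$ have density $2\phi_0+2\eta$. We let $\eta\to0$ and note that $1-2\phi_0=\sqrt3/2$.

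\item For $n-k\geq4$ this is Theorem \ref{induction}. Duality replaces $k$ by $n-1-k$, and so it gives the case $k\geq3$. Only the four listed pairs remain. For $n\geq3k+2$, the smallest trivial sets with $x>1$ consist of the $k$-spaces in a hyperplane, and these have parameter $\frac{q^{n-k}-1}{q^{k+1}-1}$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\label{open}
Part (1) also applies to infinitely many odd powers of $2$, since the block $10$ occurs infinitely often in the binary expansion of $\sqrt2$. We have not computed how large $q$ has to be. If $\sqrt q$ is close to an integer, and in particular if $q$ is a square, then Lemma \ref{planes} gives no contradiction and we only obtain Theorem \ref{parameter}. Lines and planes in $\PG(4,q)$, and planes in $\PG(5,q)$, are not covered by our results.
\end{remark}

\end{document}
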